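\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\gt}{\mathfrak}
\newcommand{\gC}{\mathfrak C}
\newcommand{\co}{\mathcal O}
\newcommand{\bbk}{\Bbbk}
\newcommand{\lb}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\vskip1ex

\title[Components of a commuting variety]
{The irreducible components of the commuting variety of
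$(\gt{sp}_{2n+2m},\gt{sp}_{2n}{\oplus}\gt{sp}_{2m})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We work over an algebraically closed field $\bbk$ of characteristic zero.
An involution of a reductive Lie algebra $\g$ gives a decomposition
$\g=\g_0\oplus\g_1$, and the {\it commuting variety} of the symmetric pair $(\g,\g_0)$ is
\[
\gC(\g_1)=\{(x,y)\in\g_1\times\g_1\mid [x,y]=0\}.
\]
The commuting variety of a reductive Lie algebra is a special case. It is irreducible
\cite{ri}; see \cite{sey} for recent work on its scheme structure. For a general symmetric
pair there is one component of dimension $\dim\g_1+\rk(\g,\g_0)$, and there may be smaller
ones. The following is known about them.
\begin{itemize}
\item Reducibility was first observed in \cite{p94}. The pairs of rank one are treated in
\cite{sy,p04}.
\item Panyushev and Yakimova \cite{py} decided the irreducibility question outside three
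cases, and gave a lower bound on the number of components for
$(\gt{gl}_{n+m},\gt{gl}_n{\oplus}\gt{gl}_m)$. They expected
$(\gt{sp}_{2n+2m},\gt{sp}_{2n}{\oplus}\gt{sp}_{2m})$ to be the hardest of the three.
\item Bulois \cite[Theorem~4.2.2]{bu} settled these cases by exhibiting rigid commuting
pairs. In particular, in the symplectic case with $n,m\ge1$ the variety is reducible unless
$n=m\le2$. His results do not list the components.
\item Components of maximal dimension, also for longer commuting tuples, are studied in
\cite{pat}.
\end{itemize}

Here we find {\it all\/} irreducible components for
$(\gt{sp}_{2n+2m},\gt{sp}_{2n}{\oplus}\gt{sp}_{2m})$, for all $n$ and $m$. The nilpotent
orbits in $\g_1$ correspond to Young diagrams with $n+m$ boxes in which every row of odd
length has type $a$ or $b$, and the number of rows of type $b$ minus the number of rows of
type $a$ is $m-n$. We say that such a diagram has signature $(n,m)$, and call it
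\begin{itemize}
\item {\it standard}, if every length from $1$ to the maximal one occurs, no even length is
repeated, and all odd rows have the same type (the empty diagram is allowed);
\item {\it exceptional}, if it is $(3,2,1^t)$ with $t\ge1$ or $(3^2,2,1^t)$ with $t\ge2$,
and the rows of lengths $3$ and $1$ have opposite types.
\end{itemize}
Theorem~\ref{main} says that {\it the irreducible components of dimension $4nm+i$ are in
bijection with the standard and exceptional diagrams of signature $(n-i,m-i)$, and there are
no other components}. Their number is given by a Rogers--Ramanujan type polynomial with a
small correction (Corollary~\ref{count}). For $n=m$ there are $1$, $3$ or $5$ components,
according as $n\le2$, $3\le n\le 4$ or $n\ge5$. If $d=m-n>0$, there are exactly $2^d+2$
components as soon as $n\ge\max(d^2,5)$.

Section~\ref{s1} reduces the problem to nilpotent orbits and sets up an induction. The
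standard components are constructed in Section~\ref{s2}. Sections~\ref{s3} and~\ref{s4}
provide the deformations which exclude almost all other orbits. One series is left, and it is
examined in Section~\ref{s5}; this is where the exceptional diagrams come from. The theorem
is proved in Section~\ref{s6}.

The induction is modelled on the removal of the socle at one vertex of a quiver, as in
Lusztig's work \cite{lu}, combined with the orthosymplectic moment maps of Kraft and Procesi
\cite{kp}. Proposition~\ref{comp} refines, in our case, the decomposition by Jordan classes
used in \cite{bu}.

\section{Isolated orbits and irreducible components}\label{s1}

Let $V=V_a\oplus V_b$ be an orthogonal sum of symplectic spaces of dimensions $2n$ and $2m$,
with form $\om$. Then $G_0=\Sp(V_a)\times\Sp(V_b)$, and $\g_1$ consists of the elements of
$\gt{sp}(V)$ that interchange $V_a$ and $V_b$. We write $\gC(n,m)$ for $\gC(\g_1)$ and call
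its points {\it pairs}. Pairs can be added orthogonally. An even polynomial $f$ in the members
of a pair is self-adjoint, so $\om(fv,v)=0$ for all $v$. Given $P=(\alpha,\beta)\in\bbk^2$,
the {\it point pair\/} at $P$ is $(\alpha x_0,\beta x_0)\in\gC(1,1)$, where $x_0^2=1$. On it
$f$ acts by the scalar $f(P)$.

If $e\in\g_1$ is nilpotent, then $V$ is an orthogonal sum of {\it rows}, see \cite{oh}. A row
consists of two dual Jordan strings of equal length, whose vectors lie alternately in $V_a$
and $V_b$. In an even row one string ends in $V_a$ and the other in $V_b$. In an odd row of
type $a$ (resp.\ $b$) both end in $V_a$ (resp.\ $V_b$). This gives the diagram of the orbit
$\co=G_0e$. The variety $\Lambda_\co=\{(x,y)\in\gC(n,m)\mid x\in\co\}$ is the conormal bundle
of $\co$, so it is irreducible of dimension $4nm$.

\begin{df}
The orbit $\co$ is {\it isolated\/} if $\overline{\Lambda}_\co$ is an irreducible component
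of $\gC(n,m)$.
\end{df}

Since all $\Lambda_\co$ have the same dimension, $\co$ is isolated if and only if some point
of $\Lambda_\co$ has a neighbourhood in $\gC(n,m)$ on which $x$ is nilpotent. For an orbit
$\co$ of signature $(n-i,m-i)$, let $\gC_\co\subset\gC(n,m)$ be the closure of the set of
pairs conjugate to a sum of an element of $\Lambda_\co$ and $i$ point pairs. It is
irreducible of dimension $4nm+i$. Its general point determines $\co$.

\begin{prop}\label{comp}
The irreducible components of $\gC(n,m)$ are the $\gC_\co$ with $\co$ isolated.
\end{prop}
\begin{proof}
Every pair is the sum of a pair with $x$ nilpotent and a pair with $x$ invertible. In the
second summand, the sub-symmetric pair of the semisimple part of $x$ is a sum of symmetric
pairs $(\gt{gl}_{2l},\gt{sp}_{2l})$. Their commuting varieties are irreducible \cite{p04}, so
this summand is a limit of sums of point pairs. Hence the $\gC_\co$ cover $\gC(n,m)$.

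If $\co$ is not isolated, then $\Lambda_\co$ lies in some $\gC_{\co'}$ with $\co'$ of smaller
signature. Adding point pairs gives $\gC_\co\subsetneq\gC_{\co'}$. Conversely, let
$\gC_\co\subsetneq\gC_{\co'}$. Take a formal arc through a general point of $\gC_\co$ whose
generic point is general in $\gC_{\co'}$. By Hensel's lemma it splits according to the zero
and non-zero eigenvalues of $x(0)$. The first summand is an arc through a general point of
$\Lambda_\co$ along which $x$ is not nilpotent. So $\co$ is not isolated.
\end{proof}

\begin{lm}\label{raise}
Let $\co$ be isolated and $(x,y)\in\Lambda_\co$. Then $y$ maps the end of each string of $x$
into the span of the ends of strictly longer strings.
\end{lm}
\begin{proof}
The components are stable under $\GL_2$ acting by linear changes of $x,y$. So the centraliser
$\g_{1,x}$ consists of nilpotent elements. In the grading given by a normal
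$\gt{sl}_2$-triple, its part of degree $0$ is the odd part of a reductive symmetric pair, and
therefore vanishes. Thus $y$ raises degrees. It also preserves $\Ker x$, and the end of a
string of length $l$ has degree $l-1$.
\end{proof}

For a symplectic space $X$, equip $X^2=X\oplus X$ with the symmetric form
\[
\langle(u,w),(u',w')\rangle=\om(u,w')+\om(u',w),
\]
and define $\mu:\Wedge^2(X^2)\to S^2X$ by $\mu((u,w)\wedge(u',w'))=uw'-wu'$. The subspaces
$X_{[\lb]}=\{(u,\lb u)\}$ for $\lb\in\bbk$ and $X_{[\infty]}=\{(0,u)\}$ are maximal isotropic.
We will use the following fact several times:
\begin{equation}\label{chain}
\text{if the vectors $(v_i,v_{i+1})$, $0\le i<h$, span an isotropic subspace, so do
$v_0,\dots,v_h$.}
\end{equation}
Indeed, the hypothesis says that $\om(v_i,v_l)$ depends only on $i+l$.

A pair is determined by the map $\vp:V_b\to V_a^2$, $v\mapsto(xv,yv)$. Put $I=\vp(V_b)$ and
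$Z=\sum\vp(e_i)\wedge\vp(e_i^*)$, where $\{e_i,e_i^*\}$ is a symplectic basis of $V_b$. The
bivector $Z$ records the operators $x^2,xy,yx,y^2$ on $V_a$. One checks that
\begin{equation}\label{eq}
[x,y]=0\ \Longleftrightarrow\ I\text{ is isotropic and }\mu(Z)=0,
\end{equation}
and that $I^\perp=\{(u,w)\mid yu=xw\}$. Set $x_\lb=y-\lb x$ and $x_\infty=x$. Then
$I^\perp\cap(V_a)_{[\lb]}\cong\Ker x_\lb|_{V_a}$.

Write $\Ker\vp=D^*\oplus S$, where $D^*$ is the radical of $\Ker\vp$. There is an orthogonal
decomposition $V_b=V_b^0\oplus(D\oplus D^*)\oplus S$ with $D$ isotropic. The restriction of
$\vp$ to $V_b^0$ is injective and has the same $Z$. So it defines a pair $N$ on
$V_a\oplus V_b^0$, and $I_0=\vp(V_b^0)$ is the support of $Z$. Put
\[
H=I_0^\perp/I_0,\qquad U=I/I_0,\qquad 2s=\dim V_a-\dim V_b^0,\qquad \rho=2s-\dim U.
\]
Then $\dim H=4s$, and $U$ has codimension $\rho$ in a maximal isotropic subspace. The
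decomposition can be chosen so that $\vp(D)$ is any given complement to $I_0$ in $I$. Hence
$N$, $U$ and $m$ determine the pair up to conjugacy. We denote it by $M(N,U)$. By \eqref{eq},
any isotropic $U\subset H$ with $\dim V_b^0+2\dim U\le2m$ occurs. Recall that the isotropic
subspaces of given dimension form one irreducible family if $\rho>0$, and two if $\rho=0<s$.

\begin{lm}\label{red}
Let $\co$ be isolated. There are an isolated orbit $\co'$, with $\vp$ injective for general
$N\in\Lambda_{\co'}$, and a family of subspaces $U$, such that for general $N$ and $U$ the
pair $M(N,U)$ lies in $\Lambda_\co$ and $\rk Z$ is constant near it in $\gC(n,m)$. If
$\rho>0$, then $S=0$.
\end{lm}
\begin{proof}
Take a non-empty $G_0$-stable subset $\Omega\subset\Lambda_\co$, open in $\gC(n,m)$, on which
$\rk Z$ and $\rk\vp$ are constant. Fix the decomposition of $V_b$ belonging to one of its
points. The pairs with $\Ker\vp=D^*\oplus S$ form a fibre bundle over the variety of all
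$(N,U)$. The latter is a fibre bundle over the variety of pairs $N$ with $\vp$ injective. So
$\Omega$ gives a non-empty open set of $(N,U)$, and an open set of $N$ on which $x$ is
nilpotent. This proves the first claim. If $\rho>0$ and $S\ne0$, send one vector of a
symplectic basis of $S$ to $\tau w$, where $w\in I^\perp\setminus I$ is isotropic. This keeps
$Z$ and raises $\rk\vp$ for $\tau\neq0$, which is impossible in $\Omega$.
\end{proof}

\section{Standard orbits are isolated}\label{s2}

Put $F_\lb=\Ker x_\lb|_{V_b}$. We call a pair {\it $a$-cyclic\/} if
\begin{itemize}
\item[\sf (i)] the subspace $L=\{(v,v')\in V_b^2\mid yv=xv'\}$ equals $\{(xu,yu)\mid u\in V_a\}$;
\item[\sf (ii)] $k=\dim F_\lb$ does not depend on $\lb\in\PP^1$;
\item[\sf (iii)] $y^2$ has a cyclic vector on $F_\infty$.
\end{itemize}
Condition (i) says that the second subspace is maximal isotropic. It is an open condition, and
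it implies that $y$ maps $\Ker x|_{V_a}$ onto $F_\infty$. Interchanging $a$ and $b$ defines
$b$-cyclic pairs.

\begin{lm}\label{cyc}
The $a$-cyclic pairs form an open set, and $x$ is nilpotent on it. For such a pair the orbit
of $x$ is isolated. Its diagram has no odd rows of type $b$, and has exactly $k$ even rows,
of distinct lengths.
\end{lm}
\begin{proof}
Take a formal arc $(x(\tau),y(\tau))$ in $\gC(n,m)$ through an $a$-cyclic pair. Choose
$u\in V_a$ such that $x(0)u=0$ and $y(0)u$ is a cyclic vector of $F_\infty$. Suppose that $u$
has been extended to $V_a[[\tau]]$ with $xu=\tau^lv$, $l\ge1$. Since $\om(xu,y^{2i+1}u)=0$ for
all $i$, the vector $v(0)$ is orthogonal to $F_\infty$. Thus $v(0)\in x(0)V_a$, and $u$ can be
corrected to the next order. In the limit $xu=0$, and $yu,y^3u,\dots,y^{2k-1}u$ are
independent vectors of $\Ker x$. Hence $\dim F_\infty=k$ on a neighbourhood of our pair. After
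shrinking it, (i) and (iii) hold there, and $\dim F_\lb\le k$ for all $\lb\in\PP^1$. If
$(x,y)$ is in the neighbourhood, so is $(x+cy,y)$ for almost all $c$. Hence the minimal value
of $\dim F_\lb$ is $k$, and (ii) holds too.

Decompose a pair according to the eigenvalues of $x^2,xy,y^2$. On a summand where these are
not all zero, $x_\lb:V_b\to V_a$ is bijective for all $\lb\in\PP^1$ except one. This
contradicts (ii). So $x$ is nilpotent, and its orbit is isolated. By Lemma~\ref{raise} and
(iii), at most one string of each length ends in $V_b$. This gives the last claim.
\end{proof}

For a standard diagram with $k$ even rows, let $t_i$ be the number of rows of length $2i+1$.
Then $t_0,\dots,t_{k-1}\ge1$ and $t_k\ge0$. We denote the diagram by $[t_0,\dots,t_k]_a$ or
$[t_0,\dots,t_k]_b$, according to its type.

\begin{prop}\label{std}
{\sf 1.} If $\co=[t_0,\dots,t_k]_a$, then a general $N\in\Lambda_\co$ is $a$-cyclic; likewise
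for type $b$. In particular, standard orbits are isolated.

{\sf 2.} If moreover $t_k\ge1$, then $\vp$ is injective for $N$. For one of the two families
of maximal isotropic subspaces $U\subset H$, a general $M(N,U)$ has the diagram
\[
[1+\tfrac12\dim S,\,t_0,\dots,t_{k-1},\,t_k-1]_b .
\]
\end{prop}
\begin{proof}
Part 1 is trivial for $k=0$. Assuming it for a given $k$, we prove part 2 and show that
$M(N,U)$ is $b$-cyclic. As $\dim S$ is an arbitrary even number, Lemma~\ref{cyc} and symmetry
then give part 1 for $k+1$.

If $k=0$, then $V_b^0=0$. Otherwise, by (iii) and Lemma~\ref{raise}, $\Ker\vp$ lies in the
line spanned by the end $f\in V_b$ of a string of length $2k$. Embed this string
$x$-linearly into a string of length $2k+1$, extend the map by zero, and subtract its
adjoint. The result is an element of $\g_{1,x}$ that does not kill $f$. So $\vp$ is injective
for general $N$.

Let $\mathcal L_\lb\subset H$ be the image of $I_0^\perp\cap(V_a)_{[\lb]}$. Since
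$I_0\cap(V_a)_{[\lb]}=\vp(F_\lb)$ has constant dimension $k$, the $\mathcal L_\lb$ form a
curve of maximal isotropic subspaces. Take $U$ general in the family where
$\dim(U\cap\mathcal L_\lb)$ is odd. For each $\lb$, the condition
$\dim(U\cap\mathcal L_\lb)\ge3$ has codimension at least $3$. So all these intersections are
lines. Hence, for $M(N,U)$, the kernel of $x_\lb$ on $V_a$ has dimension $k+1$ for every
$\lb$. In terms of $N$, the kernel for $\lb=\infty$ is $yF_\infty+\bbk u$, where $u$ is a
general vector of $\Ker x|_{V_a}$. The vector $yu$ is cyclic in $F_\infty$, and $y^2|_{V_a}$
is the same for both pairs. So $u$ is a cyclic vector, and $M(N,U)$ is $b$-cyclic.

By Lemma~\ref{cyc}, its diagram has $k+1$ even rows of distinct lengths, and its odd rows have
type $b$. The operator $x^2|_{V_a}$ is the same as for $N$. It has $2t_{i-1}+2$ Jordan blocks
of size $i$ for $1\le i\le k$, and $2t_k$ blocks of size $k+1$. This forces the even lengths
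to be $2,4,\dots,2k+2$, and determines the odd rows of length at least $3$. Finally, the
number of odd rows is $m-n=s+\frac12\dim S$, and $s=\sum t_i$.
\end{proof}

\section{Deformations of pairs lying over a standard orbit}\label{s3}

In this section $N$ is an $a$-cyclic pair on $V_a\oplus V_b^0$ with $\vp$ injective and
$s\ge1$. The symbols $x,y,F_\lb,L,k$ refer to $N$.

Let $V_b^+=\sum_\lb F_\lb$. By (ii), the Kronecker form \cite[Ch.~XII]{ga} of the pencil
$x_\lb:V_b^0\to V_a$ has no regular part. Looking at the blocks, one sees the following.
\begin{itemize}
\item The space $V_a^+=x_\lb V_b^+$ does not depend on $\lb$. It has dimension
$\dim V_b^+-k$, and its preimage under any $x_\lb$ is $V_b^+$.
\item The space $L\cap(V_b^+)^2$ is spanned by the vectors $(f,\lb f)$ with $f\in F_\lb$.
\item The $F_\lb$ form a vector bundle $F$ on $\PP^1$, and $(V_b^+)^*=H^0(F^*)$.
\end{itemize}

\begin{lm}\label{model}
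The subspace $V_b^+\subset V_b^0$ is Lagrangian, $V_a^+$ is isotropic, and
$X=(V_a^+)^\perp/V_a^+$ has dimension $2r$, where $r=s+k$. Let $E=((V_a^+)^\perp)^2\subset V_a^2$,
and let $U_0\subset X^2$ be the image of $I_0\cap E$. Then $U_0$ has a basis
$(p_0,p_1),\dots,(p_{j-1},p_j)$, where $0\le j<r$ and $p_0,\dots,p_j$ is a basis of an
isotropic subspace $P\subset X$.
\end{lm}
\begin{proof}
As $L$ is isotropic, $\om(F_\lb,F_{\lb'})=0$ for $\lb\ne\lb'$. So $V_b^+$ is isotropic. Let
$R=(V_b^+)^\perp/V_b^+$. The maximal isotropic subspace of $R^2$ induced by $L$ meets every
$R_{[\lb]}$ trivially, because $x_\lb^{-1}(V_a^+)=V_b^+$. It is thus the graph of an operator
without eigenvalues, and $R=0$. The space $xV_a^++yV_a^+$ is spanned by the
$x^2F_\lb\subset F_\lb$, so it lies in $V_b^+$. Therefore $V_a^+$ is isotropic, and
$\dim X=2s+2k$.

We have $I_0\cap E=\vp(B)$ with $B=(xV_a^++yV_a^+)^\perp\subset V_b^0$, and
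$U_0\cong B/V_b^+$. This is the space of sections of $F^*$ that vanish on all $x^2F_\lb$. If
it is zero, take $j=0$ and any $p_0\neq0$. Otherwise $k\ge1$, and by (iii) $x^2F_\lb$ is a
hyperplane in $F_\lb$ for general $\lb$. So $B/V_b^+$ is the space of sections of a line
bundle. It has a basis $b_0,\dots,b_{j-1}$ with $\om(b_l,f)=\lb^l\om(b_0,f)$ for $f\in F_\lb$.
Then $(b_l,b_{l+1})$ is orthogonal to $L\cap(V_b^+)^2$, hence lies in $L+(V_b^+)^2$. That is,
$yb_l\equiv xb_{l+1}$ modulo $V_a^+$. Put $p_l=xb_l$ and $p_j=yb_{j-1}$. Every
$x_\lb:B/V_b^+\to X$ is injective, so the $p_l$ span a space of dimension greater than $j$.
It is isotropic by \eqref{chain}.
\end{proof}

Note that $E^\perp=(V_a^+)^2$ and $I_0\cap E^\perp=\vp(V_b^+)$. The image $C$ of
$I_0^\perp\cap E^\perp$ in $H$ is isotropic, and $C^\perp/C=U_0^\perp/U_0$. Therefore
$\dim C=j-2k<s$.

Now let $U\subset H$ be a general isotropic subspace with $\rho\le s$, and let $I$ be its
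preimage in $I_0^\perp$. Then $\dim U\ge s$, so $U^\perp\cap C=0$. In other words,
\begin{equation}\label{transv}
I^\perp\cap E^\perp=\vp(V_b^+).
\end{equation}
Let $U'\subset X^2$ be the image of $I\cap E$. Since $U'/U_0$ is the reduction of $U$ by $C$,
it is a general isotropic subspace of dimension $2r-\rho$ containing $U_0$. If $\rho=0$, the
two families of $U$ give the two families of $U'$.

\begin{df}
We call $U'$ {\it flexible\/} if, possibly after a linear change of $x,y$, there are a subspace
$X_1\subset X$, an operator $A$ on $X_1$, and $\zeta\in\Wedge^2X_1$ such that
\begin{itemize}
\item the graph $\Gamma\subset X^2$ of $A$ is isotropic and contains $U_0$;
\item $(A\otimes1)\zeta=(1\otimes A)\zeta$;
\item the image $\bar\zeta$ of $\zeta\in\Wedge^2X_1\cong\Wedge^2\Gamma$ in
$\Wedge^2(U_0^\perp/U_0)$ is non-zero and lies in $(U'/U_0)\wedge(U'^\perp/U_0)$.
\end{itemize}
\end{df}

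A linear change of $x,y$ preserves $V_a^+$, $X$ and $P$. The transformed $U_0$ again has a
basis as in Lemma~\ref{model}, since it is a Kronecker block of the same size.

\begin{prop}\label{lift}
If $U'$ is flexible, then $M(N,U)$ is a limit of pairs with larger $\rk Z$.
\end{prop}
\begin{proof}
Choose $I_0\subset I_1\subset I$ with $I_1+E=I+E$ and $I_1\cap E=I_0\cap E$, and put
$\hat E=I_1^\perp\cap E$. By \eqref{transv}, the projection $\hat E\to X^2$ has kernel
$\vp(V_b^+)$. Its image is $U_0^\perp$. The preimages of $U_0$ and $U'$ are $I_0\cap E$ and
$I\cap E$. The preimage of $U'^\perp$ is orthogonal to $I_1+(I\cap E)=I$.

Lift $\Gamma$ to $\hat E$ by a linear map $v\mapsto(\alpha v,\alpha'v)$, $v\in X_1$. Then
$\alpha'-\alpha A$ takes values in $V_a^+$. Adding $\vp\circ f$ to the lift, with
$f:X_1\to V_b^+$, changes this difference by $yf-xfA$. Every $x_\lb:V_b^+\to V_a^+$ is onto.
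Putting $A$ in triangular form, we see that we can achieve $\alpha'=\alpha A$. Let
$\hat\Gamma$ and $\hat\zeta\in\Wedge^2\hat\Gamma$ be the resulting lifts. Then $I_0+\hat\Gamma$
is isotropic. Also $\mu(\hat\zeta)=0$, because $(1\otimes A)\zeta$ is a skew-symmetric tensor.

The lift of $(p_l,p_{l+1})$ is $\vp(b_l)$ for some $b_l\in V_b^0$, and now $yb_l=xb_{l+1}$
holds exactly. Since $L$ is isotropic, \eqref{chain} shows that $b_0,\dots,b_{j-1}$ span an
isotropic subspace. Write $\bar\zeta=\sum\bar u_i\wedge\bar u_i'$ with linearly independent
vectors $\bar u_i\in U'/U_0$ and $\bar u_i'\in U'^\perp/U_0$. They lie in $\Gamma/U_0$. Hence
\[
\hat\zeta=\sum_l\vp(b_l)\wedge w_l+\sum_iu_i\wedge u_i',\qquad w_l,u_i,u'_i\in\hat\Gamma,
\]
where $u_i\in I$ and $u_i'\in I^\perp$ are linearly independent modulo $I_0$.

We may assume that $u_i=\vp(d_i)$ with $d_i\in D$. Include the $b_l$ and the $d_i$ in a
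symplectic basis of $V_b$ adapted to its decomposition. Put
\[
\vp_\tau(b_l^*)=\vp(b_l^*)+\tau w_l,\qquad \vp_\tau(d_i^*)=\tau u_i',
\]
and let $\vp_\tau=\vp$ on the other basis vectors of $V_b^0$. The subspaces
$J_\tau=\vp_\tau(V_b^0)+\langle u_i,u_i'\rangle$ are isotropic, and have constant dimension
near $\tau=0$. So $J_\tau=g_\tau J_0$ for an arc $g_\tau\in\SO(V_a^2)$ with $g_0=1$. On the
basis vectors of $D$ other than the $d_i$, put $\vp_\tau=g_\tau\vp$. On all remaining basis
vectors put $\vp_\tau=\vp$. Since $J_0\perp I$, the image of $\vp_\tau$ is isotropic. Its
bivector is $Z+\tau\hat\zeta$. By \eqref{eq}, $\vp_\tau$ defines a pair, and
$\rk(Z+\tau\hat\zeta)=\rk Z+\rk\bar\zeta$ for general $\tau$.
\end{proof}

\section{General isotropic subspaces are flexible}\label{s4}

This section is linear algebra in $X$. We keep $r$, $j$, $P$, $U_0$, put $t=r-j\ge1$, and let
$U'\supset U_0$ be a general isotropic subspace of dimension $2r-\rho$. By Witt's theorem,
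the triple $(X,P,U_0)$ depends only on $r$ and $j$.

\begin{lm}\label{small}
Suppose that $\rho\le t+1$ and $\rho\le r$, and that $\rho<r$ if $\rho$ is odd. Then $U'$ is
flexible. For $\rho=0$ this is asserted for one of the two families.
\end{lm}
\begin{proof}
Let $A$ be a self-adjoint operator on $X$ with $r$ distinct eigenvalues $\lb_i$ and spectral
projectors $\pi_i$. Let $K\subset X$ have dimension $\rho$, and let $U'$ be the graph of
$A|_{K^\perp}$. Identify $\Wedge^2X$ with the self-adjoint operators, and take
$\zeta=\sum z_i\pi_i$ with all $z_i\ne0$. If $U_0\subset U'$ and the form
$\Phi=\om(\zeta\,\cdot,\cdot)|_K$ vanishes, then $(X,A,\zeta)$ shows that $U'$ is flexible.
Here $\bar\zeta\neq0$ because $j<r$.

Near the graph of $A$, the maximal isotropic subspaces containing $U'$ are the graphs of
$A+B$ with $B\in\Wedge^2K$. So $\Phi$ is a function of $(B,z)$. It suffices to find one zero
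of $\Phi$, with $U_0\subset U'$, at which $d\Phi$ is surjective, since such a zero persists
when $U'$ varies. We have
\[
d\zeta=\sum_i dz_i\,\pi_i+\sum_{i\ne l}\frac{z_i-z_l}{\lb_i-\lb_l}\,\pi_iB\pi_l .
\]
The second sum is a symmetric operator in $B$ for the trace form. Hence $B\in\Wedge^2K$
annihilates the image of $d\Phi$ if and only if all $\pi_iB\pi_i$ are zero and the second
sum defines the zero form on $K$. (Each $\pi_iB\pi_i$ is a multiple of $\pi_i$.)

Take $\zeta=A^{-3}$ and put $\eta_l=\om(A^{l-3}\cdot,\cdot)|_K$, so that $\Phi=\eta_0$. The
first condition says that $\eta_l(B)=0$ for all $l$. Given this, the second sum is
$-A^{-1}BA^{-3}-A^{-2}BA^{-2}-A^{-3}BA^{-1}$. When $\eta_0=0$, the second condition becomes
$\eta_1B\eta_1=0$, that is, $B\in\Ker\eta_1\wedge K$.

Extend $p_0,\dots,p_j$ to a symplectic basis $\{p_i,q_i\}$, $i\in\mathbb Z/r$, and put
$Ap_i=p_{i+1}$, $Aq_i=q_{i-1}$. Let $e_i=p_{2-i}$ and $f_i=q_{-1-i}$. Then
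$\om(A^{l-3}e_{i'},f_i)$ equals $1$ if $i'\equiv i+l$ and $0$ otherwise. We have
$U_0\subset U'$ whenever $K$ lies in the span of all $e_i$ and $f_0,\dots,f_{t-1}$.

For even $\rho$, take $K=\langle f_0,e_1,f_2,e_3,\dots,f_{\rho-2},e_{\rho-1}\rangle$. Then
$\eta_0=0$ and $\eta_1$ is non-degenerate. For odd $\rho$, take
$K=\langle f_1,e_2,\dots,f_{\rho-2},e_{\rho-1},\kappa\rangle$ with $\kappa=f_0+e_{\rho+1}$.
Since $r>\rho$, we get $\eta_0=0$ and $\Ker\eta_1=\bbk\kappa$. Moreover, the forms
$\eta_l(\kappa,\cdot)$, $2\le l\le\rho$, are up to sign the coordinates on $K/\bbk\kappa$. In
both cases $B=0$.
\end{proof}

For larger $\rho$ we look for $\bar\zeta$ of rank $2$ or $6$.

\begin{lm}\label{crit}
Let $j,h\ge1$, and let $Q\supset P$ be an isotropic subspace of $X$ of dimension $j+h$.
Suppose that $w_i\in Q^2\cap U'^\perp$ and $u_i\in U'$, $0\le i<h$, have the following
properties.
\begin{itemize}
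\item[\sf (a)] $Y=U_0+\langle w_i\rangle$ has dimension $j+h$, and $Y\cap X_{[\lb]}=0$ for
some $\lb$.
\item[\sf (b)] $Y+P^2+Q_{[\lb]}=Q^2$ for all $\lb\in\PP^1$.
\item[\sf (c)] $\mu(\sum w_i\wedge u_i)\in P\cdot X$.
\item[\sf (d)] The components of the $u_i$ span a space of dimension $h+1$ modulo $P^\perp$.
\end{itemize}
Then $U'$ is flexible.
\end{lm}
\begin{proof}
After a change of $x,y$, the space $Y$ is the graph of an operator $T$ on $Q$, with
$Tp_l=p_{l+1}$ for $l<j$. By (b), no proper $T$-stable subspace contains $P$, so $p_0$ is a
cyclic vector. Let $P'=\langle p_0,\dots,p_{j-1}\rangle$. With a basis $\{e_l\}$ of $Q$, write
\[
\sum w_i\wedge u_i=\sum(e_l,Te_l)\wedge(\beta e_l^*,\beta'e_l^*),
\qquad\beta,\beta'\in\mathrm{Hom}(Q^*,X)=Q\otimes X.
\]
By (c), $\beta'-\beta T^*\in\Wedge^2Q+P\otimes X$. For a symmetric tensor
$\sigma\in Q\otimes Q$, adding $(\sigma,(1\otimes T)\sigma)$ to $(\beta,\beta')$ does not
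change the bivector. As $T$ is cyclic, every element of $\Wedge^2Q$ has the form
$(1\otimes T-T\otimes1)\sigma$. Adding elements of $P'\otimes X$ to $\beta$ and $\beta'$ does
not change the bivector modulo $U_0\wedge X^2$, and $P=P'+TP'$. By these two moves we arrange
that $\beta'=\beta T^*$. For $f\in Q^*$ vanishing on $P'$, the vector $(\beta f,\beta T^*f)$
still lies in the isotropic space $Y+\langle u_i\rangle$, and these vectors span it modulo $Y$.

Let $\varepsilon$ be the last vector of the basis dual to $p_0,Tp_0,\dots,T^{j+h-1}p_0$. It
is cyclic for $T^*$, and the $T^{*i}\varepsilon$ with $i<h$ form a basis of the annihilator
of $P'$. Put $v_i=\beta T^{*i}\varepsilon$ for $0\le i\le h$. These vectors span an isotropic
subspace by \eqref{chain}, and they are independent modulo $Q^\perp$ by (d). Since
$(v_i,v_{i+1})\perp Y$, the functional $\om(v_i,\cdot)|_Q$ equals $T^{*i}\chi$, where
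$\chi=\om(v_0,\cdot)|_Q$.

Enlarge $\langle v_0,\dots,v_h\rangle$ to an isotropic subspace $Q'$ that maps isomorphically
onto $\bbk[T^*]\chi\subset Q^*$. On $X_1=Q\oplus Q'$, let $A$ act as $T$ on $Q$ and as $T^*$
on $Q'$. It is self-adjoint, so its graph is isotropic. Redefine $\beta$ by
$\beta T^{*i}\varepsilon=A^iv_0$ for all $i$; this keeps $v_0,\dots,v_h$. Then
$\zeta=\sum e_l\wedge\beta e_l^*$ satisfies $(A\otimes1)\zeta=(1\otimes A)\zeta$, and
$\bar\zeta$ is the class of $\sum w_i\wedge u_i$. It is non-zero, because the $(v_i,v_{i+1})$
are independent modulo $Q^2$.
\end{proof}

A {\it net\/} on $\bbk^c$ is a triple $\xi=(\xi_0,\xi_1,\xi_2)$ of alternating forms. An
isotropic subspace of $X^2$ carries the net whose values on $(u,w),(u',w')$ are $\om(u,u')$,
$\om(u,w')$, $\om(w,w')$. The Gram matrix of the components of its basis is
$G(\xi)=\left(\begin{smallmatrix}\xi_0&\xi_1\\ \xi_1&\xi_2\end{smallmatrix}\right)$. So every
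net with invertible $G(\xi)$ arises in this way if $\dim X\ge2c$. Let $\Sigma(\xi)$ be the
quadratic form $\xi_0(b_1,b_2)+\xi_1(b_2,b_0)+\xi_2(b_0,b_1)$ on $(\bbk^c)^3$. Its matrix is
the one used by Strassen \cite{st}.

\begin{lm}\label{net}
For a general net, $G(\xi)$ is invertible if $c\ge2$, and $\Sigma(\xi)$ is non-degenerate if
$c\ge3$. The corank of $\Sigma(\xi)$ is at most $3$ for all $c$.
\end{lm}
\begin{proof}
The case $c\le2$ is immediate. Both matrices can be viewed as $\sum J_i\otimes\xi_i$, where
$J_i$ is a basis of $\gt{sl}_2$ acting on $\bbk^2$ or $\bbk^3$. For $c\ge3$ there is an
orthogonal $\gt{sl}_2$-module of dimension $c$ without trivial summands. Let the $\xi_i$ be
given by the action of the dual basis on it. The Clebsch--Gordan formula and the eigenvalues
of the Casimir element show that $\sum J_i\otimes\xi_i$ is invertible.
\end{proof}

\begin{lm}\label{large}
If $t+2\le\rho<r$, then $U'$ is flexible.
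\end{lm}
\begin{proof}
Here $j\ge3$. The subspace $\Pi=P^2/U_0$ of $U_0^\perp/U_0$ is isotropic, and
$\Pi^\perp/\Pi=R^2$, where $R=P^\perp/P$ has dimension $2t-2$. Identify $\Pi^*$ with
$\bbk^{j+2}$ by sending $(v,v')\in U_0^\perp$ to the sequence $(a_0,\dots,a_{j+1})$ with
$a_l=\om(p_l,v)$ and $a_{l+1}=\om(p_l,v')$. The sequences $\ell_\lb=(\lb^l)$ span $\Pi^*$,
and $\ell_\lb$ vanishes on $P_{[\lb]}$. Put $\bar U=U'/U_0$. Its dimension is $j+2t-\rho$.

{\sf 1.} Suppose that $\rho\ge2t-1$. Then $\dim\bar U<\dim\Pi$, so there is a non-zero
$w_0\in\Pi\cap\bar U^\perp$. Take $h=1$ and $Q=P$. Some $\ell_\lb$ does not vanish on $w_0$,
which gives (a). Conditions (b) and (c) are clear. The general subspace $\bar U$ embeds into
$\Pi^*$ and has dimension $r+t-\rho\ge2$. So it is not contained in the cone over the curve
$\{\ell_\lb\}$. Any $u_0$ outside this cone satisfies (d), and Lemma~\ref{crit} applies.

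{\sf 2.} Suppose that $c=2t-2-\rho\ge0$. Then $\bar U$ maps onto $\Pi^*$, and
$\bar U\cap\Pi^\perp$ maps isomorphically onto a general isotropic subspace $U''\subset R^2$ of
dimension $c$. Let $\mathcal A$ be the space of triples $u_i=(v_i,v_i')\in\bar U$, $i=0,1,2$,
such that
\[
\gamma_0=v_0'-v_1\quad\text{and}\quad\gamma_1=v_1'-v_2
\]
lie in $P^\perp$. This means that, for some $f=(f_0,\dots,f_{j+3})$, the image of $u_i$ in
$\Pi^*$ is $(f_i,\dots,f_{i+j+1})$. The map $\mathcal A\to\bbk^{j+4}$, $u\mapsto f$, is onto,
with kernel $U''^3$. Consider the quadratic form $q=\om(\gamma_0,\gamma_1)$ on $\mathcal A$.
Let $\mathcal S$ be the $q$-orthogonal complement of $U''^3$. We claim that there is
$u\in\mathcal S$ such that
\begin{equation}\label{good}
q(u)=0,\quad d_uq\ne0,\quad\gamma_0,\gamma_1\text{ are independent in }R,\quad
\rk(f_{i+l})_{0\le i\le3,\ 0\le l\le j}=4 .
\end{equation}

By Lemma~\ref{net}, the components of $U''$ lie in a non-degenerate subspace $R_1\subset R$ of
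dimension at most $2c+2$. Then $R_2=R_1^\perp$ has dimension at least $2(\rho-t)\ge4$. Fix a
splitting $X=P\oplus R\oplus P^*$. Modulo $\Pi$, the elements of $\bar U$ are $a+\Psi(a)+u''$
with $a\in\Pi^*$ and $u''\in U''$, and the linear map $\Psi:\Pi^*\to R^2$ can be prescribed
arbitrarily. Fix $U''$ and the $R_1^2$-component of $\Psi$. The $R_2$-component of $\gamma_i$
is $\psi(f^{(i)})$, where $f^{(i)}=(f_i,\dots,f_{i+j+2})$ and $\psi:\bbk^{j+3}\to R_2$ is an
arbitrary linear map. In the coordinates $(f,u'')$ on $\mathcal A$ we have
\[
q=q_1+\om(\psi f^{(0)},\psi f^{(1)}),
\]
where $q_1$ does not depend on $\psi$. Hence $\mathcal S$ does not depend on $\psi$.

We have $\dim\mathcal S\ge j+4$, and $q$ restricts on $U''^3$ to $\Sigma(\xi)$ for a general
net. By Lemma~\ref{net}, the image $\mathcal F\subset\bbk^{j+4}$ of $\mathcal S$ has dimension
at least $j+1\ge4$. It contains a vector $f$ satisfying the rank condition in \eqref{good}.
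Indeed, this condition is invariant under $\mathrm{SL}_2$ acting on binary forms of degree
$j+3$. The orbit closure of $\mathcal F$ in the Grassmannian contains a subspace stable under
a Borel subgroup, and we may take one that contains $(0,0,0,1,0,\dots,0)$. That vector gives
rank $4$.

Since $\dim\mathcal F\ge4$, there is also $g\in\mathcal F$ with
$g^{(0)}\notin\langle f^{(0)},f^{(1)}\rangle$. Lift $f,g$ to $u,\tilde u\in\mathcal S$. Choose
independent vectors $\psi f^{(0)},\psi f^{(1)}\in R_2$ so that $q(u)=0$. As a function of the
remaining values of $\psi$,
\[
d_uq(\tilde u)=\mathrm{const}+\om(\psi g^{(0)},\psi f^{(1)})+\om(\psi f^{(0)},\psi g^{(1)})
\]
is not constant, so we can make it non-zero. Then $u$ satisfies \eqref{good} and is a smooth
zero of $q|_{\mathcal S}$. Such a zero persists for general $\psi$. This proves the claim.

Put $w_0^\circ=(-\gamma_1,0)$, $w_1^\circ=(\gamma_0,-\gamma_1)$, $w_2^\circ=(0,\gamma_0)$.
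Direct computation gives
\[
\mu\Bigl(\sum w_i^\circ\wedge u_i\Bigr)=0,\qquad
d_uq(\tilde u)=\sum\langle\tilde u_i,w_i^\circ\rangle\quad\text{for all }\tilde u\in\mathcal A .
\]
Since $u\in\mathcal S$, the $w_i^\circ$ are orthogonal to $U''$. So there are $\nu_i\in P^2$
with $w_i=w_i^\circ+\nu_i\in U'^\perp$. Take $h=3$ and $Q=P+\langle\gamma_0,\gamma_1\rangle$,
which is isotropic. Conditions (b), (c) and (d) hold, and $\dim Y=j+3$.

It remains to check (a). The form $d_uq(\tilde u)=-\sum\langle\tilde u_i,\nu_i\rangle$ is a
non-zero linear form in the sequence attached to $\tilde u$. Evaluating it on the sequences
$(\lb^l)$, we find $\lb$ with $\ell_\lb(\sum\lb^i\nu_i)\ne0$. Reducing modulo $P^2$ shows that
an element of $Y\cap X_{[\lb]}$ is congruent modulo $U_0$ to a multiple of $\sum\lb^iw_i$. As
$\sum\lb^iw_i^\circ\in X_{[\lb]}$, the choice of $\lb$ forces this multiple to be zero.
Finally, $U_0\cap X_{[\lb]}=0$. So Lemma~\ref{crit} applies.
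\end{proof}

\section{Nets of alternating forms and exceptional orbits}\label{s5}

Let $\rho\ge3$ be odd and $n=m=\rho$. Let $M_\rho=M(N,U)$, where $N$ is the zero pair on $V_a$
and $U\subset V_a^2$ is a general isotropic subspace of dimension $\rho$. Then
$V_b=D\oplus D^*$, and $x,y$ map $D\to V_a\to D^*\to0$. By Lemma~\ref{net}, $M_\rho$ is
determined up to conjugacy by the net on $U\cong D$, and this net is general. Up to sign, it
consists of the forms $\om(f\cdot,\cdot)|_D$ for $f=x^2,xy,y^2$. The operator $x$ has rank
$\rho$ on each of $V_a$ and $V_b$, while $x^2$ has rank $\rho-1$ on $V_b$ and vanishes on
$V_a$. So for $\rho=2h+1$ the diagram is $(3^h,2,1^h)$, with the rows of length $3$ of type
$b$ and those of length $1$ of type $a$.

\begin{prop}\label{seven}
If $\rho\ge7$, then $M_\rho$ is a limit of pairs with $x$ not nilpotent.
\end{prop}
\begin{proof}
Take any pair in $\gC(\rho,\rho)$ and complementary Lagrangian subspaces $D,D^*\subset V_b$.
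Multiplying $\vp|_{D^*}$ by $\tau$ multiplies $Z$ by $\tau$. At $\tau=0$ we obtain the pair
$M(0,\vp(D))$, whose net is induced on $D$ by $x^2,xy,y^2$. So it suffices to show that a
general net is induced on a Lagrangian subspace by a pair with $x$ not nilpotent.

We use the sum of $M_3$ and point pairs at $P_1,\dots,P_l$, where $l=\rho-3\ge4$ is even, and
argue as in Terracini's lemma. Let $(E_i,\om_i)$ be the $b$-part of the $i$-th point pair. For
a linear map $\iota:\bbk^\rho\to V_b$, put
\[
\Theta(\iota,P_1,\dots,P_l)=\bigl(\iota^*\om(f\,\cdot,\cdot)\bigr)_{f=1,x^2,xy,y^2}.
\]
It is enough to show that $d\Theta$ is onto at a point where $\iota$ is an embedding with
Lagrangian image. A covector on the target is a skew-symmetric matrix $(f_{\alpha\beta})$ with
entries in $\langle1,x^2,xy,y^2\rangle$. It kills the image of $d\Theta$ if and only if
\begin{itemize}
\item[$(*)$] $\sum_\beta f_{\alpha\beta}(x,y)\,\iota e_\beta=0$ for every $\alpha$;
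\item[$(**)$] $\sum f_{\alpha\beta}\,\om_i(\iota e_\alpha,\iota e_\beta)$ has zero gradient
at $P_i$, for every $i$.
\end{itemize}

Write $\bbk^\rho=\bbk^3\oplus\bbk^l$, and map $\bbk^3$ onto the subspace $D$ of $M_3$. Let
$\sigma(x,y)$ be a skew-symmetric $l\times l$ matrix of quadratic forms whose Pfaffian has $l$
distinct zeros $(1,\lb_i)$. The residues of $\sigma(1,\lb)^{-1}$ are symplectic forms on the
two-dimensional spaces $\operatorname{Coker}\sigma(1,\lb_i)$, and their sum on $\bbk^l$ is
zero. Identify these spaces with the $E_i$, map $\bbk^l$ to $\bigoplus E_i$ by the
projections, and take $P_i$ general on the line through $(1,\lb_i)$. Then the image of $\iota$
is isotropic. Conditions $(*)$ and $(**)$ split into conditions on the three blocks of
$(f_{\alpha\beta})$.

In the $3\times3$ block, $(*)$ kills the constant terms. It then kills the quadratic terms,
since $\GL_3$ has an open orbit on the nets on $\bbk^3$.

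Consider the $3\times l$ block. The component of $(*)$ in $M_3$ again kills the constant
terms. The components in the $E_i$ say that each of the three rows, evaluated at $(1,\lb_i)$,
lies in the image of $\sigma(1,\lb_i)$. So the product of $\sigma^{-1}$ with a row has no
poles on $\PP^1$, and the block is $g\sigma$ for a constant $3\times l$ matrix $g$. The rest of
$(*)$ becomes $(\sum\xi_i\otimes\sigma_i)g=0$. Here $\xi$ is the net of $M_3$ and the
$\sigma_i$ are the coefficients of $\sigma$. The $\xi_i$ form a basis of the skew-symmetric
$3\times3$ matrices, so $g=0$ for general $\sigma$ by Lemma~\ref{net}.

For the $l\times l$ block, and for the injectivity of $\iota$, we may specialise $\sigma$ to a
general block-diagonal matrix with $2\times2$ blocks. Each block then corresponds to two of
the points, and its plane maps isomorphically onto both of their spaces $E_i$. By $(*)$, an
entry outside the diagonal blocks vanishes at four general points, so it is zero. By $(*)$ and
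$(**)$, an entry of a diagonal block vanishes together with its gradient at two linearly
independent points, so it is zero too.
\end{proof}

\begin{prop}\label{nec}
Every isolated orbit is standard or exceptional.
\end{prop}
\begin{proof}
We use induction on $n+m>0$. We may assume that $n\le m$ and that $\Ker\vp\ne0$ on
$\Lambda_\co$. For $n<m$ the latter is automatic, since $\rk\vp\le2n$. For $n=m$, name the two
spaces so that a longest string ends in $V_b$, and use Lemma~\ref{raise}.

Take $\co'$, $N$ and $U$ from Lemma~\ref{red}. By induction, $\co'$ is standard or
exceptional. Since $\vp$ is injective for $N$, Lemma~\ref{raise} shows that the longest rows
of $\co'$, if any, are odd of type $a$. Suppose that $\co'$ is empty or exceptional. Since
$s\ge0$, we then have $s=0$ and $H=0$. So $\co$ is obtained from $\co'$ by adding rows of
length $1$ and type $b$, and it is standard or exceptional.

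Otherwise $\co'=[t_0,\dots,t_k]_a$ with $t_k\ge1$, and Section~\ref{s3} applies. Let $\rho=0$.
One family of $U$ gives a standard diagram by Proposition~\ref{std}. By Lemma~\ref{small},
for one family $U'$ is flexible and is the graph of an operator. The graph meets
$X_{[\infty]}$ trivially. As $\Ker x|_{V_a}\subset(V_a^+)^\perp$, it follows from
\eqref{transv} that then $U\cap\mathcal L_\infty=0$. So this is the other family, and it is
excluded by Proposition~\ref{lift} and Lemma~\ref{red}.

Let $\rho>0$. Then $S=0$, and $n\le m$ means that $\rho\le s=r-k$. Lemmas~\ref{small}
and~\ref{large} together with Proposition~\ref{lift} exclude everything except the case where
$\rho=r$ is odd. In this case $k=0$ and $n=m=\rho$. We have $\rho\ne1$, because $\gC(1,1)$ is
the commuting variety of $(\gt{so}_5,\gt{so}_4)$, which is irreducible \cite{sy}. So
$M(N,U)=M_\rho$, and Proposition~\ref{seven} leaves only $\rho=3$ and $\rho=5$.
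\end{proof}

\begin{prop}\label{exc}
Exceptional orbits are isolated.
\end{prop}
\begin{proof}
Let $\rho\in\{3,5\}$, and let $M'_\rho$ be $M_\rho$ with $a$ and $b$ interchanged. Its $Z$ has
the maximal rank $2\rho$. By Propositions~\ref{comp} and~\ref{nec}, there are at most three
components of $\gC(\rho,\rho)$ on which $x$ is not nilpotent. One is $\gC_\varnothing$. The
other two can occur only for $\rho=5$; they are the $\gC_\co$ with $\co$ the orbit of $M_3$ or
of $M_3'$. We show that $M'_\rho$ lies in none of them.

On the open set where $I$ is maximal isotropic, the parity of
$\dim\Ker x|_{V_a}=\dim(I\cap(V_a)_{[\infty]})$ is locally constant. This dimension is $0$ at
a general point of $\gC_\varnothing$, and $\rho$ at $M'_\rho$. This excludes $\gC_\varnothing$.

If $\co$ is the orbit of $M_3$, then $\Ker\vp\ne0$ on $\gC_\co$ by Lemma~\ref{raise}. But
$\vp$ is injective for $M_5'$.

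Let $\co$ be the orbit of $M_3'$. We have just seen that it is isolated. The proof of
Proposition~\ref{nec} shows that a general point of $\Lambda_\co$ is conjugate to $M_3'$. On
its space $V_a$, every quadratic form in $x,y$ has rank at most $2$, being given by an
alternating form on $\bbk^3$. Some non-zero quadratic form vanishes at two given points of
$\bbk^2$. Hence, at every point of $\gC_\co$, some non-zero quadratic form has rank at most $2$
on $V_a$. This fails for $M_5'$. Indeed, the alternating forms of rank at most $2$ on $\bbk^5$
have codimension $3$, so a general projective plane of forms avoids them.

Thus $x$ is nilpotent near $M_\rho'$. Now add a zero pair on a symplectic space $S$ of type
$b$. Along any arc through the sum, $Z$ keeps its maximal rank. So $\Ker\vp$ is a
non-degenerate subbundle, and splitting it off gives an arc through $M_\rho'$. Hence $x$ is
nilpotent near the sum as well. Up to interchanging $a$ and $b$, these sums realise all
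exceptional diagrams.
\end{proof}

\section{The components and their number}\label{s6}

Propositions~\ref{comp}, \ref{std}, \ref{nec} and \ref{exc} together give our main result.

\begin{thm}\label{main}
For $(\g,\g_0)=(\gt{sp}_{2n+2m},\gt{sp}_{2n}{\oplus}\gt{sp}_{2m})$, the irreducible components
of $\gC(\g_1)$ are the varieties $\gC_\co$, where $\co$ runs over the standard and exceptional
diagrams of signature $(n-i,m-i)$, $0\le i\le\min(n,m)$. They are pairwise distinct, and
$\dim\gC_\co=4nm+i$.
\end{thm}

\begin{cl}\label{count}
Let $c(n,m)$ be the number of irreducible components. For $d\ge0$,
\[
\sum_{n\ge0}c(n,n+d)\,q^n=
\frac1{1-q}\left(\sum_{k=0}^dq^{k^2}\binom dk_{\!q}+\epsilon_d\,(q^3+q^5)\right),
\]
where $\binom dk_q$ is the Gaussian binomial coefficient, $\epsilon_0=2$, and $\epsilon_d=1$
for $d>0$. In particular, $c(n,n+d)\le2^d+\epsilon_d$, with equality if and only if
$n\ge\max(d^2,5)$.
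\end{cl}
\begin{proof}
The standard diagrams of signature $(n',n'+d)$ are the $[t_0,\dots,t_k]_b$ with $\sum t_i=d$
and $n'=k(k+1)/2+\sum it_i$. Put $t_i'=t_i-1$ for $i<k$ and $t_k'=t_k$. Then $\sum t_i'=d-k$
and $n'=k^2+\sum it_i'$. So, for fixed $k$, these diagrams correspond to the partitions of
$n'-k^2$ in a $k\times(d-k)$ box. Exceptional diagrams occur for $n'=3$ and $n'=5$. For each
of these values there are two if $d=0$, and one if $d>0$.
\end{proof}

\section{Remarks on other symmetric pairs}

One would like to have such a list for every symmetric pair, and this is not achieved here.
We prove nothing about the other series with reducible commuting variety,
$(\gt{gl}_{n+m},\gt{gl}_n{\oplus}\gt{gl}_m)$ and $(\gt{so}_{2n},\gt{gl}_n)$, or about the
exceptional Lie algebras.

Our induction closes for a specific reason. When an exceptional orbit occurs as $\co'$ in
Lemma~\ref{red}, the space $H$ is zero, so only standard orbits can give rise to new
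components in a non-trivial way. For $(\gt{gl}_{n+m},\gt{gl}_n{\oplus}\gt{gl}_m)$ there is a
similar reduction, in which $U$ is replaced by a two-step flag. But we do not have a
description of the pairs $N$ that occur there.

\begin{thebibliography}{99}

\bibitem{bu} M.~Bulois, Irregular locus of the commuting variety of reductive symmetric Lie
algebras and rigid pairs, {\it Transform. Groups} {\bf 16} (2011), 1027--1061;
arXiv:1009.0688.

\bibitem{ga} F.\,R.~Gantmacher, {\it The theory of matrices}, Vol.~2, Chelsea, New York, 1959.

\bibitem{kp} H.~Kraft and C.~Procesi, On the geometry of conjugacy classes in classical
groups, {\it Comment. Math. Helv.} {\bf 57} (1982), 539--602.

\bibitem{lu} G.~Lusztig, Quivers, perverse sheaves, and quantized enveloping algebras,
{\it J. Amer. Math. Soc.} {\bf 4} (1991), 365--421.

\bibitem{oh} T.~Ohta, The closures of nilpotent orbits in the classical symmetric pairs and
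their singularities, {\it T\^ohoku Math. J.} {\bf 43} (1991), 161--211.

\bibitem{p94} D.~Panyushev, The Jacobian modules of a representation of a Lie algebra and
geometry of commuting varieties, {\it Compositio Math.} {\bf 94} (1994), 181--199.

\bibitem{p04} D.~Panyushev, On the irreducibility of commuting varieties associated with
involutions of simple Lie algebras, {\it Funct. Anal. Appl.} {\bf 38} (2004), 38--44.

\bibitem{py} D.~Panyushev and O.~Yakimova, Symmetric pairs and associated commuting
varieties, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 143} (2007), 307--321;
arXiv:math/0601534.

\bibitem{pat} S.~Pattanayak, Dimensions and maximal-dimensional components of higher
commuting varieties of symmetric pairs, arXiv:2610.17737.

\bibitem{ri} R.\,W.~Richardson, Commuting varieties of semisimple Lie algebras and algebraic
groups, {\it Compositio Math.} {\bf 38} (1979), 311--327.

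\bibitem{sy} H.~Sabourin and R.\,W.\,T.~Yu, Sur l'irr\'eductibilit\'e de la vari\'et\'e
commutante d'une paire sym\'etrique r\'eductive de rang 1, {\it Bull. Sci. Math.} {\bf 126}
(2002), 143--150.

\bibitem{sey} J.~Sempliner and X.~Yang, On the normality of the commuting scheme,
arXiv:2609.27360.

\bibitem{st} V.~Strassen, Rank and optimal computation of generic tensors, {\it Linear Algebra
Appl.} {\bf 52/53} (1983), 645--685.

\end{thebibliography}

\end{document}
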